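\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{The Ehrhard inequality without smoothness and beyond the Gaussian measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a continuous function on a product of $m$ compact intervals, and let $a_1,\dots,a_m>0$. We prove that a Gaussian measure $\mu$ satisfies
$$
\int_{\R^n}\esssup_{\sum a_ix_i=z}H(f_1(x_1),\dots,f_m(x_m))\,d\mu(z)\ge H\Big(\int f_1\,d\mu,\dots,\int f_m\,d\mu\Big)
$$
for all Borel $f_i$ if and only if $H$ is separately quasiconvex and is a viscosity subsolution of an explicit Bellman equation. This was known for $m=2$ and $H\in C^3$ with nonvanishing partial derivatives. The conditions remain necessary for every $\mu$ with finite second moment, and the exponent $2$ is optimal. We also prove a sharp Ehrhard inequality for products of gamma distributions. For shape parameter $1$ it is the Pr\'ekopa--Leindler inequality, and it tends to the Gaussian Ehrhard inequality as the parameter tends to infinity. Finally, we answer a question of Ivanisvili about measures which satisfy the Ehrhard inequality with their own distribution function.
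\end{abstract}

\maketitle

\section{Introduction}

Fix $m\ge2$, positive numbers $a_1,\dots,a_m$, and nondegenerate compact intervals $I_1,\dots,I_m$. Put $A=\sum a_i$ and $\Omega=I_1\times\dots\times I_m$, and let $H:\Omega\to\R$ be continuous. Throughout, $\mu$ is an absolutely continuous probability measure on $\R^n$. For $x=(x_1,\dots,x_m)\in(\R^n)^m$ and $f_i:\R^n\to I_i$ we write $a\cdot x=\sum a_ix_i$ and $f(x)=(f_1(x_1),\dots,f_m(x_m))$. We ask when
\begin{equation}\label{main}
\int_{\R^n}\esssup_{a\cdot x=z}H(f(x))\,d\mu(z)\ge H\Big(\int f_1\,d\mu,\dots,\int f_m\,d\mu\Big)
\end{equation}
holds for all Borel $f_i:\R^n\to I_i$. The essential supremum refers to Lebesgue measure on the affine subspace $\{a\cdot x=z\}$.

Ivanisvili \cite[Theorem 1]{I} found a condition which is necessary for \eqref{main}, and sufficient when $\mu$ is Gaussian. He assumed that $m=2$, that $H\in C^3$, that the first partial derivatives of $H$ never vanish, and that $\mu$ has a finite fifth moment. We remove the first three assumptions and replace the last by the optimal one.

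Let $\mathcal C$ be the set of positive semidefinite $m\times m$ matrices $C$ with unit diagonal and $\langle Ca,a\rangle=1$. For a $C^2$ function $\phi$ with nonzero partial derivatives $\phi_i$, let $S_\phi$ be the matrix with entries $a_ia_j\phi_{ij}/(\phi_i\phi_j)$.

\begin{theorem}\label{t1}
Let $\int|z|^2d\mu<\infty$. If \eqref{main} holds, then:
\begin{itemize}
\item[(i)] $H$ is quasiconvex in each variable separately.
\item[(ii)] Whenever $\phi\in C^2$, the function $H-\phi$ has a local maximum at an interior point $u$ of $\Omega$, and all $\phi_i(u)\ne0$, we have $(A-1)\int z\,d\mu=0$ and
\begin{equation}\label{pdi}
\tr\big(CS_\phi(u)\big)=\sum_{i,j}C_{ij}a_ia_j\frac{\phi_{ij}(u)}{\phi_i(u)\phi_j(u)}\ge0\quad\text{for some }C\in\mathcal C.
\end{equation}
\end{itemize}
If $\mu$ is a Gaussian measure, with any mean and covariance, then {\rm(i)} and {\rm(ii)} imply \eqref{main}.
\end{theorem}

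If $H\in C^2$, it is enough to take $\phi=H$ in (ii). For $m=2$ the set $\mathcal C$ is nonempty exactly when $|1-a_1^2-a_2^2|\le2a_1a_2$, and then $2a_1a_2C_{12}=1-a_1^2-a_2^2$. Thus Theorem~\ref{t1} contains the theorem of \cite{I}. For $A=1$ the only element of $\mathcal C$ is the matrix of ones. In general $C$ may depend on $u$ and $\phi$, so that \eqref{pdi} is a Bellman inequality. Condition (i) is automatic in \cite{I}, but it cannot be omitted here: $H=-u_1^2$ satisfies (ii) vacuously.

Both assumptions on $\mu$ are sharp. For stable laws of index less than $2$, inequality \eqref{main} may impose no differential condition on $H$ at all (Proposition~\ref{stable}). The differential inequality is sufficient only for Gaussian measures (Proposition~\ref{only}).

A non-Gaussian measure therefore needs its own function $H$, and our second result finds the sharp one for the gamma distributions. For $k>0$, let $\Gamma_k$ be the law with density $\rho_k(t)=t^{k-1}e^{-t}/\Gamma(k)$ on $(0,\infty)$, and let $Q_k(t)=\Gamma_k([t,\infty))$ for $t\in[0,\infty]$. Define the continuous function
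$$
M_k(u)=Q_k\Big(\sum a_iQ_k^{-1}(u_i)\Big),\qquad u\in[0,1]^m .
$$

\begin{theorem}\label{t2}
Let $A=1$ and $k,l>0$. Inequality \eqref{main} holds for $H=M_k$ and $\mu=\Gamma_l^{\otimes n}$ if and only if $1\le k\le l$. In particular, if $k\ge1$ and $\mu=\Gamma_k^{\otimes n}$, then
\begin{equation}\label{sets}
Q_k^{-1}\big(\mu(\lambda E+(1-\lambda)F)\big)\le\lambda Q_k^{-1}(\mu(E))+(1-\lambda)Q_k^{-1}(\mu(F))
\end{equation}
for all Borel sets $E,F\subset\R^n$ and $0<\lambda<1$. Equality holds for $E=\{z_1\ge s\}$, $F=\{z_1\ge t\}$ with $s,t\ge0$.
\end{theorem}

Since $M_1(u)=\prod u_i^{a_i}$, the case $k=1$ is the Pr\'ekopa--Leindler inequality \cite{L,P} for the exponential measure. If $X\sim\Gamma_k$, then $(k-X)/\sqrt k$ tends to the standard Gaussian law in total variation as $k\to\infty$, and \eqref{sets} becomes the Ehrhard inequality.

That inequality was proved by Ehrhard \cite{E} for convex sets and by Borell \cite{B1,B2} for Borel sets. Other proofs are in \cite{vH,NP,I}. The set $\mathcal C$ occurs in the work of Barthe and Huet \cite{BH}. Ivanisvili and Volberg \cite{IV} obtained the expression in \eqref{pdi}, with one matrix $C$ fixed on all of $\Omega$, in a sufficient condition for smooth $H$ with nonvanishing derivatives and smooth $f_i$. The related problem of describing the notions of concavity preserved by the heat flow is solved in \cite{IST}.

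Little is known for other measures. Kolesnikov and Milman \cite{KM} observed that the Gaussian inequality does not extend to uniformly log-concave measures. Huang, Tang and Wang \cite{HTW} recently proved an Ehrhard inequality for convex sets under Cauchy and Student measures, and Byczkowski, Ma\l ecki and \.Zak \cite{BMZ} extended it to further radial measures. These works use symmetrization and rotation invariance. Theorem~\ref{t2} concerns product measures and arbitrary Borel sets and functions, and we have not found it in the literature.

Our necessity proof refines the asymmetrically truncated quadratic test functions of \cite{I}. The sufficiency proof combines Borell's maximum principle \cite{B1} with the doubling of variables from the theory of viscosity solutions \cite{CIL}. For Theorem~\ref{t2} we replace the heat flow by dilations of the gamma law, which evolve by exponential jumps.

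Sections~\ref{s2} and~\ref{s3} contain the two proofs. In Section~\ref{s4} we show that Theorem~\ref{t1} is sharp and answer a question from \cite{I}. An approximation lemma is proved in the Appendix.

\section{Proof of Theorem~\ref{t1}}\label{s2}

\subsection{The necessity condition}
Assume \eqref{main}. Let all the $f_i$ but one be constant, and let the remaining one take two values, on sets of measure $\theta$ and $1-\theta$. This gives (i).

Let $\phi$ and $u$ be as in (ii), and put $S=S_\phi(u)$. Affine changes of the variables of $H$ commute with integration. After substituting $u_i+a_is_i/\phi_i(u)$ for the $i$-th variable and subtracting constants, we may assume that
$$
u=0,\qquad H(0)=\phi(0)=0,\qquad H\le\phi\text{ near }0,\qquad\nabla\phi(0)=a,\qquad\operatorname{Hess}\phi(0)=S.
$$

\begin{lemma}\label{l1}
Suppose that $\lambda_0aa^T-\diag(\lambda_1,\dots,\lambda_m)-S$ is positive definite. Then $(A-1)\int z\,d\mu=0$ and $\lambda_0\ge\lambda_1+\dots+\lambda_m$.
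\end{lemma}

\begin{proof}
Put $p_0(s)=s+\lambda_0s^2/2$ and $p_i(s)=s+\lambda_is^2/(2a_i)$. For $x\in\R^m$ near $0$,
$$
\phi(p_1(x_1),\dots,p_m(x_m))=a\cdot x+\tfrac12\sum\lambda_ix_i^2+\tfrac12\langle Sx,x\rangle+o(|x|^2)\le p_0(a\cdot x).
$$
Let $L=(1+A)/\min a_i$ and let $r>0$ be small. Denote by $T$ and $T_0$ the nearest point maps of $\R$ onto $[-Lr,r]$ and $[-r,Ar]$. The sum $\sum a_iT(x_i)$ never exceeds $Ar$. It is at most $a\cdot x$ if all $x_i\ge-Lr$, and at most $-r$ otherwise. Hence it is at most $T_0(a\cdot x)$. Since $p_0$ increases near $0$, the bounded functions $F_i=p_i\circ T$ and $F_0=p_0\circ T_0$ satisfy
\begin{equation}\label{glob}
\phi(F_1(x_1),\dots,F_m(x_m))\le F_0(a\cdot x)\quad\text{for all }x\in\R^m.
\end{equation}

Let $\nu$ be the image of $\mu$ under $z\mapsto\langle z,\theta\rangle$, where $|\theta|=1$. Let $\tau$ be its mean and $\sigma^2>0$ its variance. We have $|F_i(s)-s|\le\mathrm{const}\cdot s^2$ on $\R$, so dominated convergence gives
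$$
c_i:=\int F_i(\eps(s-\tau))\,d\nu(s)=\frac{\lambda_i\sigma^2}{2a_i}\eps^2+o(\eps^2),\qquad\eps\to0+.
$$
The functions $f_i(s)=F_i(\eps(s-\tau))-c_i$ have $\nu$-mean zero. For small $\eps$, \eqref{glob} and the mean value theorem give
$$
H(f(x))\le\phi(f(x))\le F_0\big(\eps(a\cdot x-A\tau)\big)-\sum a_ic_i+Kr|c|,
$$
where $K$ does not depend on $r$ or $\eps$. Applying \eqref{main} to the functions $f_i(\langle z,\theta\rangle)$, we obtain
\begin{equation}\label{exp}
0\le\int F_0(\eps(s-A\tau))\,d\nu(s)-\sum a_ic_i+Kr|c|.
\end{equation}
The right side is $\eps(1-A)\tau+O(\eps^2)$. As $\theta$ can be replaced by $-\theta$, it follows that $(1-A)\tau=0$ for every $\theta$. The integral in \eqref{exp} is then $\lambda_0\sigma^2\eps^2/2+o(\eps^2)$. Divide by $\eps^2$, let $\eps\to0$, and then let $r\to0$.
\end{proof}

The hypothesis of the lemma holds when $\lambda_0=0$ and the other $\lambda_i$ are very negative. Hence $(A-1)\int z\,d\mu=0$. The lemma also shows that $S$ lies outside the open convex cone of symmetric matrices
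$$
\mathcal U=\Big\{\lambda_0aa^T-\diag(\lambda_1,\dots,\lambda_m)-P:\ P>0,\ \lambda_0<\lambda_1+\dots+\lambda_m\Big\}.
$$
So there is a symmetric $C\ne0$ with $\tr(CS)\ge0\ge\tr(CU)$ for all $U\in\overline{\mathcal U}$. Taking $U=-P$ gives $C\ge0$. Taking $P=0$ and $\lambda_0=\lambda_i=\pm1$, with the other $\lambda_j$ zero, gives $C_{ii}=\langle Ca,a\rangle$ for every $i$. This number is positive because $C\ne0$. Dividing $C$ by it, we get \eqref{pdi}.

\subsection{The sufficiency for the Gaussian measure}
Call $(f,h)$ \emph{admissible} if $f_1,\dots,f_m,h$ are bounded Lipschitz functions on $\R^n$, each $f_i$ takes values in a compact subset of the interior of $I_i$, and $h(a\cdot x)\ge H(f(x))$ for all $x$. Consider the property
\begin{equation}\label{weak}
\int h\,d\mu\ge H\Big(\int f_1\,d\mu,\dots,\int f_m\,d\mu\Big)\quad\text{for all admissible }(f,h).
\end{equation}
If two measures have it, so does their product: integrate in one factor and then in the other. The next lemma is proved in the Appendix.

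\begin{lemma}\label{approx}
If $H$ satisfies {\rm(i)}, then \eqref{weak} implies \eqref{main}.
\end{lemma}

We will use the following observation three times. Let $(\nu_t)_{0\le t\le1}$ be a weakly continuous family of probability measures on $\R$ with $\nu_0=\delta_0$. For Lipschitz functions $h,f_1,\dots,f_m$ on $\R$ with values in given compact intervals, put
$$
w(t,s)=\int h(s+y)\,d\nu_t(y),\qquad u_i(t,s)=\int f_i(s+y)\,d\nu_t(y).
$$
Given a continuous function $\mathcal E$ on the product of these intervals, put
$$
D(t,x)=\mathcal E\big(w(t,a\cdot x),u_1(t,x_1),\dots,u_m(t,x_m)\big).
$$

\begin{lemma}\label{min}
Suppose that $D(0,\cdot)\ge0$ and $D(1,0)<0$. Then there is $\eta>0$ such that, after $h,f_i$ are replaced by other Lipschitz functions with values in the same intervals, $D(t,x)+\eta t$ attains a negative minimum over $[0,1]\times\R^m$ at a point $(t_0,0)$ with $t_0>0$.
\end{lemma}

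\begin{proof}
Take $0<\eta<-D(1,0)$ and a minimizing sequence $(t_j,x^j)$ with $t_j\to t_0$. Along a subsequence, $h(\cdot+a\cdot x^j)$ and $f_i(\cdot+x_i^j)$ converge locally uniformly. Since the family $(\nu_t)$ is tight, the function $\overline D$ built from the limits is the locally uniform limit of $D(t,x+x^j)$. Hence $\overline D+\eta t$ attains its negative minimum at $(t_0,0)$. Also $\overline D(0,\cdot)\ge0$, so $t_0>0$.
\end{proof}

Now assume (i) and (ii), and let $\mu$ be Gaussian. After a linear change of variables, $\mu$ is a product of laws $N(b,1)$, with $b$ depending on the coordinate. It suffices to prove \eqref{weak} for one such factor. Take $\nu_t=N(tb,t)$, so that $w$ and the $u_i$ solve $\partial_tu=\frac12u''+bu'$.

Suppose that an admissible pair violates \eqref{weak} by more than $\kappa>0$. Let
$$
H^\eps(u)=\max_{v\in\Omega}\Big(H(v)-\frac{|v-u|^2}{2\eps}\Big).
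$$
Fix $\eps$ so small that $H\le H^\eps\le H+\kappa$, and that all maximizers $v$ are interior points of $\Omega$ when each $u_i$ lies between $\inf f_i$ and $\sup f_i$. Apply Lemma~\ref{min} with $\mathcal E(w,u)=w-H^\eps(u)+\kappa$. We find that
$$
\Theta(t,x,v)=w(t,a\cdot x)-H(v)+\frac1{2\eps}\sum\big(v_i-u_i(t,x_i)\big)^2+\eta t
$$
attains its minimum at a point $(t_0,0,v^0)$ with $t_0>0$ and $v^0$ interior. From now on $t=t_0$, and derivatives are taken at this point. Put
$$
q_i=\frac{v_i^0-u_i(0)}\eps,\qquad R=w''-\sum q_iu_i''.
$$
The conditions $\partial_{x_i}\Theta=0$ and $\partial_t\Theta\le0$ give
\begin{equation}\label{first}
a_iw'=q_iu_i'\quad(1\le i\le m),\qquad\tfrac12R+b(1-A)w'\le-\eta.
\end{equation}
We show that $R\ge0$ and $b(1-A)w'=0$, which is a contradiction.

\smallskip
\emph{Case 1: $w'\ne0$.} Then all $q_i$ and $u_i'$ are nonzero. For $v_i$ near $v_i^0$, define the smooth function $X_i(v_i)$ by $u_i(X_i(v_i))=v_i-\eps q_i$ and $X_i(v_i^0)=0$. The quadratic term of $\Theta$ is constant along $x=X(v)$. So, with $\phi(v)=w(a\cdot X(v))$, the function $H-\phi$ has a local maximum at $v^0$. At that point
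$$
\phi_i=\frac{a_iw'}{u_i'}\ne0,\qquad\phi_{ij}=\frac{a_ia_jw''-\delta_{ij}q_iu_i''}{u_i'u_j'},\qquad S_\phi=\frac{w''aa^T-\diag(q_iu_i'')}{(w')^2}.
$$
Thus $\tr(CS_\phi)=R/(w')^2$ for every $C\in\mathcal C$. By (ii), $R\ge0$ and $b(1-A)=0$.

\smallskip
\emph{Case 2: $w'=0$ and all $q_i\ne0$.} Then all $u_i'=0$. The function $\phi(v)=|v-u(0)|^2/(2\eps)$ has $\phi_i(v^0)=q_i\ne0$, and $H-\phi$ has a maximum at $v^0$. By (ii), there exists $C\in\mathcal C$. The Hessian of $\Theta$ in $x$ equals $w''aa^T-\diag(q_iu_i'')$ and is positive semidefinite. Taking its trace against $C$ gives $R\ge0$.

\smallskip
\emph{Case 3: $w'=0$ and $q_j=0$ for some $j$.} We claim that for some sequence of nonzero $s\to0$ we can move $x_j$ to $s$, and adjust $v_j$, so that
$$
-H(v)+\frac{(v_j-u_j(x_j))^2}{2\eps}
$$
increases by at most $o(s^2)$. If $u_j'=0$, leave $v_j$ unchanged; the increase is $O(s^4)$. If $u_j'\ne0$, take $v_j=u_j(s)$. As $v_j^0=u_j(0)$ lies between $u_j(s)$ and $u_j(-s)$, condition (i) shows that $H$ does not decrease for one of the two signs of $s$.

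Make this move with the other variables fixed. Minimality gives $w(a_js)-w(0)\ge-o(s^2)$, so $w''\ge0$. Next let $q_i\ne0$, so that $u_i'=0$. Make the same move and also set $x_i=-a_js/a_i$. Then $a\cdot x=0$, and the $i$-th quadratic term changes by $-\frac12q_iu_i''x_i^2+o(s^2)$. Hence $q_iu_i''\le0$. Altogether $R\ge0$.

This proves \eqref{weak}, and Lemma~\ref{approx} completes the proof of Theorem~\ref{t1}. \qed

\section{Proof of Theorem~\ref{t2}}\label{s3}

\subsection{The necessity condition}
Let $H(u)=\Phi(\sum a_i\Phi^{-1}(u_i))$, where $\Phi'=e^{-V}$, and put $t_i=\Phi^{-1}(u_i)$. Differentiation, as in \cite{I}, gives for every $C\in\mathcal C$
\begin{equation}\label{V}
\tr(CS_H)=e^{V(a\cdot t)}\Big(\sum a_iV'(t_i)-V'(a\cdot t)\Big).
\end{equation}
The function $M_k$ corresponds to $\Phi(t)=Q_k(-t)$, $t<0$, for which $V'(t)=-1+(k-1)/|t|$. If $k<1$, this is strictly concave, and \eqref{main} fails by Theorem~\ref{t1}.

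Next, let $f_1$ be the indicator of $\{z_1\ge t\}$, and let the other $f_i$ be the indicator of $\{z_1\ge0\}$. Then \eqref{main} gives $g(a_1t)\le a_1g(t)$ for $g=Q_k^{-1}\circ Q_l$. Since $g(t)\sim ct^{l/k}$ as $t\to0+$, we must have $l\ge k$.

\subsection{The sufficiency for the gamma measure}
Let $1\le k\le l$, and write $Q=Q_k$ and $\rho=\rho_k$. Let $X\sim\Gamma_l$. For a Lipschitz function $g:\R\to[\delta,1-\delta]$, where $\delta>0$, put
$$
\varphi(t,x)=\E g(x+tX),\qquad U(t,x)=Q^{-1}(\varphi(t,x)).
$$
These functions are $C^1$ for $t>0$, and $U$ takes values in a compact subset of $(0,\infty)$. The function
$$
G(p,r)=\frac{p^k}{r^{k-1}}-r,\qquad p,r>0,
$$
is convex, homogeneous of degree one and increasing in $p$, and $G(r,r)=0$.

\begin{lemma}\label{jump}
Fix $t>0$ and $x\in\R$, and put $v(y)=U(t,x+ty)$ and $r=v(0)$. Then $y+v(y)$ is nondecreasing. If $y(\tau)$ denotes the largest solution of $y+v(y)=r+\tau$, then
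\begin{equation}\label{flow}
t\,\partial_tU(t,x)=\frac lk\int_0^\infty G\big(v(y(\tau)),r\big)e^{-\tau}\,d\tau.
\end{equation}
\end{lemma}

\begin{proof}
The first claim is a Neyman--Pearson argument. Since $\Gamma_l$ is the convolution of $\Gamma_k$ and $\Gamma_{l-k}$ (with $\Gamma_0=\delta_0$), there is a function $0\le\tilde g\le1$ such that
$$
\varphi(t,x+ty)=\int\tilde g(s)\rho(s-y)\,ds\quad\text{for all }y.
$$
In particular $\int\tilde g\rho=Q(r)$. For $y>0$ the ratio
$$
L(s)=\frac{\rho(s-y)}{\rho(s)}=e^y(1-y/s)^{k-1}\mathbf 1_{\{s>y\}}
$$
is nondecreasing in $s>0$. So $(\tilde g(s)-\mathbf 1_{\{s>r\}})(L(s)-L(r))\le0$. Integrating against $\rho$ gives $\varphi(t,x+ty)\le Q(\max(r-y,0))$, and hence $v(y)\ge r-y$. As $x$ is arbitrary, $y+v(y)$ is nondecreasing.

We next use the classical identities $s\rho_l(s)=l\rho_{l+1}(s)$ and $\Gamma_{l+1}=\Gamma_l*\Gamma_1$. They give
$$
t\,\partial_t\varphi(t,x)=t\,\E\big[Xg'(x+tX)\big]=l\int_0^\infty t\,\partial_x\varphi(t,x+ty)\,e^{-y}dy=-l\int_0^\infty\rho(v(y))v'(y)e^{-y}dy.
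$$
On the other hand, $\partial_t\varphi=-\rho(r)\,\partial_tU$. Put $\tau(y)=y+v(y)-r$. Then $e^{-y}\rho(v)/\rho(r)=(v/r)^{k-1}e^{-\tau}$, and an integration by parts yields
$$
t\,\partial_tU=\frac lk\int_0^\infty e^{-\tau(y)}\,\frac{d}{dy}G(v(y),r)\,dy=\frac lk\int_0^\infty G(v(y),r)\,e^{-\tau(y)}\tau'(y)\,dy.
$$
The function $\tau(y)$ is nondecreasing and runs from $0$ to $\infty$, so this is \eqref{flow}.
\end{proof}

By Lemma~\ref{approx} and the remark before it, it suffices to prove \eqref{weak} for $n=1$. Let $(f,h)$ be admissible, with $\delta\le f_i\le1-\delta$. Then $h\ge\delta$, and we may replace $h$ by $\min(h,1-\delta)$. Let $U_0,U_1,\dots,U_m$ correspond to $g=h,f_1,\dots,f_m$, and put
$$
D(t,x)=\sum_{i=1}^ma_iU_i(t,x_i)-U_0(t,a\cdot x).
$$
We know that $D(0,\cdot)\ge0$, and we want $D(1,0)\ge0$. If this fails, apply Lemma~\ref{min} with $\nu_t$ the law of $tX$. We may then assume that $D(t_0,\cdot)$ has a minimum $-d<0$ at $x=0$, and that $\partial_tD(t_0,0)\le-\eta$.

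Let $v_i,r_i,y_i(\tau)$ be as in Lemma~\ref{jump} for $U_i$ at $(t_0,0)$, and put $p_i(\tau)=v_i(y_i(\tau))=r_i+\tau-y_i(\tau)$. All sums below are over $1\le i\le m$. Minimality says that
$$
v_0\Big(\sum a_iy_i\Big)\le\sum a_iv_i(y_i)+d\quad\text{for all }y_1,\dots,y_m,\qquad r_0=\sum a_ir_i+d.
$$
Fix $\tau\ge0$ and let $\bar y=\sum a_iy_i(\tau)$. Since $A=1$,
$$
\bar y+v_0(\bar y)\le\sum a_i(r_i+\tau)+d=r_0+\tau.
$$
Hence $y_0(\tau)\ge\bar y$, and so $p_0(\tau)\le r_0+\tau-\bar y=\sum a_ip_i(\tau)+d$. The properties of $G$ now give
$$
G(p_0,r_0)\le G\Big(\sum a_ip_i+d,\ \sum a_ir_i+d\Big)\le\sum a_iG(p_i,r_i)+G(d,d)=\sum a_iG(p_i,r_i).
$$
Integrating against $e^{-\tau}d\tau$ and using \eqref{flow}, we get $\partial_tD(t_0,0)\ge0$, a contradiction.

This proves \eqref{main}. For $f_1=\mathbf 1_E$ and $f_2=\mathbf 1_F$, the integrand in \eqref{main} is at most the indicator of the analytic, hence measurable, set $\lambda E+(1-\lambda)F$. This gives \eqref{sets}. \qed

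\section{Applications}\label{s4}

\subsection{Stable laws: the second moment is needed}
The symmetric $\alpha$-stable law has finite moments of all orders less than $\alpha$. So the next result shows that no moment of order less than $2$ suffices in Theorem~\ref{t1}.

\begin{proposition}\label{stable}
Let $m=2$ and $a_1=a_2=\frac12$, and let $\mu$ be a symmetric $\alpha$-stable law on $\R$, $0<\alpha<2$. Let $H$ be any $C^2$ function whose two partial derivatives are nonzero at $u^0$. Then the restriction of $H$ to a sufficiently small rectangle around $u^0$ satisfies \eqref{main}.
\end{proposition}

\begin{proof}
On a small rectangle $H$ is monotone in each variable, so it suffices to prove \eqref{weak}. Let $\nu_t$ be the stable semigroup with $\nu_1=\mu$. For $t>0$ the functions $w,u_1,u_2$ are smooth and satisfy
$$
\partial_tu(s)=c\ \mathrm{p.v.}\!\int(u(s+y)-u(s))\,d\omega(y),\qquad d\omega=|y|^{-1-\alpha}dy,\quad c>0.
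$$
If \eqref{weak} fails, Lemma~\ref{min} with $\mathcal E=w-H(u)$ gives a spatial minimum $(t_0,0)$ of $D$ at which $\partial_tD<0$. At time $t_0$ put
$$
G_i(y)=2\,\partial_iH(u_1(0),u_2(0))\,\big(u_i(y)-u_i(0)\big).
$$
Then $|G_i|\le\kappa$, where $\kappa$ tends to $0$ with the size of the rectangle. By minimality and Taylor's formula, there is a constant $K$, independent of the small rectangle, such that $F_i=G_i-KG_i^2$ and $W=\min(w-w(0),\kappa)$ satisfy
\begin{equation}\label{st}
F_1(y_1)+F_2(y_2)\le2W\Big(\frac{y_1+y_2}2\Big).
\end{equation}
Assume $K\kappa\le\frac12$, so that $|G_i|\le2|F_i|$. Put $B=(F_1+F_2)/2$ and $Z=W-B$. Then $0\le Z\le3\kappa$. All these functions are bounded and $O(|y|)$, so their norms $\|\cdot\|$ in $L^2(\omega)$ are finite. Note that $\|g(\cdot/2)\|=2^{-\alpha/2}\|g\|$.

Taking $y_1=0$ or $y_2=0$ in \eqref{st} gives
\begin{equation}\label{st2}
F_i(y)\le2B(y/2)+2Z(y/2),\qquad i=1,2.
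\end{equation}
Averaging over $i$, we get $2B_-(y/2)\le B_-(y)+2Z(y/2)$. Hence $(2^{1-\alpha/2}-1)\|B_-\|\le2\|Z\|$. Taking $y_2=-y_1$ in \eqref{st} gives $B(y)+B(-y)\le0$, so $\|B_+\|\le\|B_-\|$. Now \eqref{st2} bounds the positive parts of the $F_i$, and $F_1+F_2=2B$ bounds their negative parts. We conclude that
$$
\|G_1\|^2+\|G_2\|^2\le C_\alpha\|Z\|^2\le3C_\alpha\kappa\int Z\,d\omega.
$$
Therefore, for small $\kappa$,
$$
\frac1c\,\partial_tD=\mathrm{p.v.}\!\int\Big(w-w(0)-\frac{G_1+G_2}2\Big)d\omega\ge\int Z\,d\omega-\frac K2\big(\|G_1\|^2+\|G_2\|^2\big)\ge0,
$$
a contradiction.
\end{proof}

\subsection{Measures for which the condition is sufficient}

\begin{proposition}\label{only}
Let $\mathcal C\ne\emptyset$. Suppose that $\mu$ satisfies \eqref{main} for every box $\Omega$ and every smooth $H$ with positive partial derivatives such that \eqref{pdi} holds everywhere with $\phi=H$. Then $\mu$ is Gaussian.
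\end{proposition}

\begin{proof}
Let $\Psi$ be the standard Gaussian distribution function. By \eqref{V}, we may take $H(u)=\Psi(\sum a_i\Psi^{-1}(u_i))$ on $[\delta',1-\delta]^m$. Fix $\theta\ne0$, let $F(t)=\mu\{\langle z,\theta\rangle\le t\}$, and put $g=\Psi^{-1}\circ F$ on the interval $J=\{0<F<1\}$.

For $t_i\in J$, let $f_i=1-\delta$ on $\{\langle z,\theta\rangle\le t_i\}$ and $f_i=\delta'$ elsewhere. Letting $\delta'\to0$ and then $\delta\to0$ in \eqref{main} gives $F(a\cdot t)\ge\Psi(\sum a_ig(t_i))$. The complementary half-spaces give the opposite inequality. Thus $g(a\cdot t)=\sum a_ig(t_i)$ on $J^m$, and the continuous function $g$ is affine. It maps $J$ onto $\R$, so $J=\R$. All one-dimensional marginals of $\mu$ are therefore Gaussian.
\end{proof}

Locally, however, the strict differential inequality is sufficient for all log-concave measures.

\begin{proposition}
Let $A=1$ and $H\in C^2$. Suppose that at $u^0$ all $\partial_iH\ne0$ and \eqref{pdi} is strict for $\phi=H$. Then the restriction of $H$ to some box $\Omega'$ around $u^0$ satisfies \eqref{main} for every $n$ and every log-concave $\mu$.
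\end{proposition}

\begin{proof}
For $u$ near $u^0$ put $s_i(v)=\partial_iH(u)(v_i-u_i)/a_i$ and
$$
P_u(v)=H(u)+\frac1K\Big(\prod(1+Ks_i(v))^{a_i}-1\Big).
$$
At $v=u$ the function $H-P_u$ vanishes together with its gradient, and its Hessian in the variables $s$ is $S_H(u)+K(\diag(a)-aa^T)$. The matrix $\diag(a)-aa^T$ is positive semidefinite. Its kernel is spanned by $(1,\dots,1)$, where the form $S_H(u^0)$ is positive. So the Hessian is positive definite at $u^0$ if $K$ is large.

Choose $\Omega'$ so small that $H$ is monotone in each variable and, for all $u\in\Omega'$, we have $1+Ks_i>0$ and $H-P_u$ is convex on $\Omega'$. Then $H\ge P_u$ on $\Omega'$. If $(f,h)$ is admissible and $u_i=\int f_i\,d\mu$, then
$$
1+K\big(h(a\cdot x)-H(u)\big)\ge\prod g_i(x_i)^{a_i},\qquad g_i=1+Ks_i(f_i),\qquad\int g_i\,d\mu=1.
$$
The Pr\'ekopa--Leindler inequality for $\mu$ gives $\int(1+K(h-H(u)))\,d\mu\ge1$. This is \eqref{weak}, and Lemma~\ref{approx} applies.
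\end{proof}

\subsection{Measures with their own distribution function}
Let $d\mu=e^{-V}ds$ on $\R$ have distribution function $\Phi$. Let $m=2$, write $a,b$ for $a_1,a_2$, and take
\begin{equation}\label{own}
H(u,v)=\Phi\big(a\Phi^{-1}(u)+b\Phi^{-1}(v)\big).
\end{equation}
It is shown in \cite[Corollary 4]{I} that an \emph{even} measure with $V\in C^2$ and finite fifth moment which satisfies \eqref{main} with this $H$ is Gaussian. Without evenness, \cite[Corollary 5]{I} shows that \eqref{main} for all $a,b$ with $\mathcal C\neq\emptyset$ forces $\mu$ to be centered and $V'$ to be convex, with asymptotes $c_\pm s$ at $\pm\infty$, where $0<c_-\le c_+$. The question is raised there whether such $V$ satisfy \eqref{main}, at least for $a+b=1$.

\begin{theorem}\label{t3}
Let $V\in C^1(\R)$ and let $\mu$ have finite variance. Suppose that \eqref{main} holds with \eqref{own} for all Borel functions with values in $(0,1)$.
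\begin{itemize}
\item[(a)] If $a+b\ne1$, then $\mu$ is a centered Gaussian measure.
\item[(b)] If $a+b=1$, then either $\mu$ is Gaussian, or there is $p<2$ such that $\Phi(-t)\ge e^{-t^p}$ for all large $t$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $X,X'$ be independent with law $\mu$, let $Y=(X+X')/\sqrt2$, and define $T$ by $\Phi(T(s))=\mathbb P(Y\le s)$. Then $T$ is continuous and increasing, and $T(Y)$ has law $\mu$. Testing \eqref{main} on $f_1(x)=\Phi(\sqrt2s-x)$ and $f_2(x)=\Phi(\sqrt2t-x)$ gives
\begin{equation}\label{T}
T(as+bt)\ge aT(s)+bT(t).
\end{equation}
If $T$ is affine, its slope is $1$, because $X$ and $Y$ have the same variance. Then $X-\E X$ and $Y-\E Y$ have the same law, and $\mu$ is Gaussian by the central limit theorem.

(a) By Theorem~\ref{t1}, $\lambda=a+b>1$ and $\E X=0$. The functions $T_j(s)=\lambda^{-j}T(\lambda^js)$ satisfy \eqref{T} and increase with $j$. Their limit $T_\infty$ is finite, since
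$$
aT_j(s)\le\lambda^{-j}T(0)-bT(-as/b).
$$
It is lower semicontinuous and satisfies \eqref{T}, $T_\infty(0)=0$ and $T_\infty(\lambda s)=\lambda T_\infty(s)$. So it satisfies the concavity inequality with the weights $a/\lambda$ and $b/\lambda$, and by lower semicontinuity it is concave. Hence $T(s)\le T_\infty(s)\le cs$ for some $c$. As $\E[cY-T(Y)]=0$, we get $T(s)=cs$.

(b) By \eqref{T}, $T$ is concave. If $T$ is $1$-Lipschitz, then $\operatorname{Var}T(Y)=\operatorname{Var}Y$ forces $T$ to be affine. Otherwise there is $\kappa>1$ with $T(-t)\le-\kappa t$ for large $t$, and then
$$
\Phi(-\kappa t)\ge\mathbb P(Y\le-t)\ge\Phi(-t/\sqrt2)^2.
$$
The increasing function $N(t)=-\log\Phi(-t)$ thus satisfies $N(\sqrt2\kappa t)\le2N(t)$ for large $t$. It follows that $N(t)=O(t^{p_0})$ with $p_0=\log2/\log(\sqrt2\kappa)<2$.
\end{proof}

By (b), a measure whose $V'$ has the shape described in \cite{I} satisfies \eqref{main} with $a+b=1$ only if it is Gaussian. For example, $V'(s)=2s+\sqrt{1+s^2}$ is convex, so that \eqref{pdi} holds, but \eqref{main} fails. Thus the answer to the question is negative. Here we have dropped the centering, which is irrelevant when $a+b=1$. If it is kept, the class contains only Gaussian measures, since then $V'(s)\ge c_+s$ and $\int(V'(s)-c_+s)\,d\mu=0$.

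On the other hand, by Theorem~\ref{t2} the reflected gamma laws with $k\ge1$ do satisfy \eqref{main} with their own distribution function. They are supported on a half-line. We do not know whether there is a non-Gaussian example with an everywhere positive density. Nor do we have an exact criterion for \eqref{main} when both $H$ and the non-Gaussian measure $\mu$ are arbitrary.

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{approx}]
Since $H$ is uniformly continuous, both sides of \eqref{main} are stable under uniform approximation of the $f_i$. So we may assume that each $f_i$ takes at most $N$ values, all interior to $I_i$. Let $h(z)$ be the essential supremum in \eqref{main}. It takes finitely many values. By Fubini's theorem it is Borel, and $h(a\cdot y)\ge H(f(y))$ for almost every $y\in(\R^n)^m$.

Divide $\R^n$ into cubes of side $\delta$. On each cube let $g_i$ be a constant, equal to a value which $f_i$ takes on at least the fraction $1/N$ of that cube. Let $f_i^\delta(s)$ be the average of $g_i$ over $s+[0,\delta]^n$. This function is Lipschitz, and $f_i^\delta\to f_i$ almost everywhere by the Lebesgue density theorem. The function
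$$
h^\delta(z)=\sup_{a\cdot x=z}H(f^\delta(x))
$$
is bounded and uniformly continuous, so it is a uniform limit of Lipschitz functions lying above it. Hence \eqref{weak} holds for $(f^\delta,h^\delta)$. By Fatou's lemma, it remains to show that $\limsup_{\delta\to0}h^\delta\le h$ almost everywhere.

Let $z$ be a density point of the level set $\{h=h(z)\}$, and let $a\cdot x=z$. The number $f_i^\delta(x_i)$ is an average of the values of $g_i$ on cubes contained in the ball $B(x_i,2\sqrt n\,\delta)$. Applying (i) in each variable in turn, we get
$$
H(f^\delta(x))\le H(v_1,\dots,v_m),
$$
where $v_i$ is the value of $g_i$ on one of these cubes. Let $E_i$ be the part of that cube where $f_i=v_i$, so that $|E_i|\ge\delta^n/N$. For almost every choice of $y_i\in E_i$, $i\ge2$, we have $h\ge H(v)$ almost everywhere on $a_1E_1+\sum_{i\ge2}a_iy_i$. This set lies in $B(z,2A\sqrt n\,\delta)$ and has measure at least $(a_1\delta)^n/N$. If $\delta$ is small enough, independently of $x$, it meets $\{h=h(z)\}$ in positive measure. Therefore $H(v)\le h(z)$, and so $h^\delta(z)\le h(z)$.
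\end{proof}

\end{document}
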